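\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\mathcal F}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The number of rainbow matchings in $r$-partite hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1,\ldots,F_k$ be sets of edges in the complete $r$-partite hypergraph $[n]^r$, each of size at least $mn^{r-1}$. Aharoni and Howard conjectured that a rainbow matching exists whenever $m>k-1$. They proved this for $r\le3$, and Kiselev and Kupavskii proved it for $k\ge470$.

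We prove a sharp counting form of the conjecture. For all $n,r,k$ and every real $m\ge k-1$, at least a fraction $\binom mk/\binom nk$ of the ordered matchings of size $k$ are rainbow. This is the exact minimum for every integer $m$, and for $n\ge3$ we find all extremal systems. For the other values of $m$ we determine the minimum up to an absolute constant factor, and show that lexicographic initial segments do not always attain it.
\end{abstract}

\maketitle

\section{Motivation}

\subsection{Size conditions for rainbow matchings}
We view $[n]^r$ as the edge set of the complete $r$-partite hypergraph with sides of size $n$. Thus two edges are disjoint if they differ in every coordinate. A {\em rainbow matching} for a system $\cf=(F_1,\ldots,F_k)$ of subsets of $[n]^r$ is a sequence of pairwise disjoint edges $e_1\in F_1,\ldots,e_k\in F_k$. We always assume that $k\le n$.

If $k-1$ vertices of one side cover all the $F_i$, there is no rainbow matching. Aharoni and Howard proposed that this example is extremal.

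\begin{conjecture}[\cite{ah}]\label{conj}
If $|F_i|>(k-1)n^{r-1}$ for every $i$, then $\cf$ has a rainbow matching.
\end{conjecture}

The main result of \cite{ah} is the case $r\le3$. The conjecture is also proved there for $n>n_0(r,k)$, and the case $k=2$ appears in \cite{ahoward}. Lu and Yu \cite{ly} proved it for $n>3(k-1)(r-1)$. The strongest result in the literature is the following.

\begin{theorem}[Kiselev and Kupavskii \cite{kk}]
Conjecture \ref{conj} holds for $k\ge470$.
\end{theorem}

Conditions in which the lower bound on $|F_i|$ depends on $i$ are studied in \cite{ah,kk,kp}. All these results concern the existence of one rainbow matching. We ask how many there must be.

\subsection{From existence to counting}

\begin{notation}
Write $(t)_k=t(t-1)\cdots(t-k+1)$. Let $R(\cf)$ be the number of rainbow matchings for $\cf$, divided by $(n)_k^{r-1}$. For real $m\ge0$ and $a=\lfloor m\rfloor$ put
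$$L_k(m)=(a)_k+k(a)_{k-1}(m-a).$$
\end{notation}

The function $L_k$ is convex, and interpolates linearly between the values of $(m)_k$ at the integers. If every $F_i$ consists of the first $mn^{r-1}$ edges in the lexicographic order, then $R(\cf)=L_k(m)$. When the hypergraphs coincide, a standard averaging argument shows that this is the minimum.

\begin{observation}\label{single}
If $|F|=mn^{r-1}$ then $R(F,\ldots,F)\ge L_k(m)$.
\end{observation}

\begin{proof}
Let $X$ be the number of edges of $F$ in a uniformly random perfect matching of $[n]^r$. Then $\mathbb EX=m$, and $R(F,\ldots,F)=\mathbb E(X)_k=\mathbb EL_k(X)\ge L_k(m)$.
\end{proof}

Our main result says that for integer $m$ the same bound holds for different hypergraphs.

\begin{theorem}\label{main}
Let $m\ge k-1$ be real. If $|F_i|\ge mn^{r-1}$ for every $i$, then
$$R(\cf)\ge(m)_k.$$
If $k\ge2$, $n\ge3$ and $|F_i|=mn^{r-1}$ for every $i$, then equality holds exactly when $m$ is an integer and, for some set $C$ of $m$ vertices in one side, each $F_i$ is the set of all edges meeting $C$.
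\end{theorem}

Since $(m)_k>0$ for $m>k-1$, Conjecture \ref{conj} follows for all $n,r,k$. Between the integers, $(m)_k$ may be smaller than $L_k(m)$ by a factor close to $k$. We reduce this gap to an absolute constant.

\begin{theorem}\label{between}
Let $m\ge k-1$ and $a=\lfloor m\rfloor$. If $|F_i|\ge mn^{r-1}$ for every $i$, then
$$R(\cf)\ge(a)_k+c\,k(a)_{k-1}(m-a)$$
with $c=1/100$. If $a\ge k$, this also holds with $c=1-10/\sqrt{a-k+1}$.
\end{theorem}

Thus the minimum of $R(\cf)$ over systems with $|F_i|=mn^{r-1}$ always lies between $L_k(m)/100$ and $L_k(m)$. One would like to take $c=1$, as in Observation \ref{single}. This is impossible.

\begin{theorem}\label{notlex}
Let $k\ge2$ and $n\ge2k-1$. For every sufficiently large $r$ there are $m\in(k-1,k)$ and a system $\cf$ such that $|F_i|=mn^{r-1}$ for every $i$ and $R(\cf)<L_k(m)$.
\end{theorem}

We do not determine the exact minimum for non-integer $m$.

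\section{Deleting an edge}

We shall choose the edges of a rainbow matching one at a time. In this section we study what one choice costs the other hypergraphs. Throughout it, $n\ge2$ and $\rho=1/(n-1)$.

For real functions on $[n]^r$ write
$$\int f=n^{1-r}\sum_ef(e),\qquad \ip fg=\int fg,\qquad \|f\|^2=\ip ff.$$
Note that $\int1=n$. A {\em weighting} is a function $f:[n]^r\to[0,1]$, and its {\em mass} is $\int f$. We identify a hypergraph with its indicator function, and extend $R$ to weightings by
$$R(f_1,\ldots,f_k)=(n)_k^{1-r}\sum f_1(e_1)\cdots f_k(e_k),$$
where the sum is over all sequences of pairwise disjoint edges.

The edges disjoint from $e$ form a copy of $[n-1]^r$. Let $f^e$ be the restriction of $f$ to this copy, on which $\int$ and $R$ are defined with $n-1$ in place of $n$. Since $(n)_k=n(n-1)_{k-1}$, for $k\ge2$ and every $j$ we have
\begin{equation}\label{expand}
R(f_1,\ldots,f_k)=n^{1-r}\sum_ef_j(e)\,R(f_i^e:i\ne j).
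\end{equation}
The loss of mass is recorded by the linear operator
$$Sf(e)=\int f-\int f^e.$$
Its spectrum comes from the well-known spectrum of the disjointness graph, which is also used in \cite{kk}.

\begin{lemma}\label{spectrum}
The operator $S$ is self-adjoint, fixes the constants, and has all its eigenvalues in $[-\rho,1]$. If $n\ge3$ and $Sf=f$, then $f$ is a sum of functions of single coordinates.
\end{lemma}

\begin{proof}
Let $A$ be the $r$-th tensor power of the adjacency matrix of $K_n$. Then $Sf=\int f-(n-1)^{1-r}Af$. For $J\subseteq[r]$ let $E_J$ be the tensor product whose $s$-th factor is the space of zero-sum vectors of $\mathbb R^n$ if $s\in J$, and the space of constant vectors otherwise. These spaces form an orthogonal decomposition, and $A$ acts on $E_J$ as $(-1)^{|J|}(n-1)^{r-|J|}$. Hence $S$ acts as $1$ on $E_\emptyset$, and as $(-\rho)^{|J|-1}$ on every other $E_J$.
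\end{proof}

For weightings $f,g$ put
$$\Gamma(f,g)=\int f+\int g-2\ip f{Sg}.$$
Let $d=f-g$. We have
$$\|f\|^2+\|g\|^2-2\ip f{Sg}=\tfrac12\ip d{(I+S)d}+\tfrac12\ip{f+g}{(I-S)(f+g)}.$$
The last term is non-negative, so
\begin{equation}\label{gamma}
\Gamma(f,g)\ge\tfrac12\ip d{(I+S)d}+\int\big(f(1-f)+g(1-g)\big)\ge0.
\end{equation}

\begin{notation}
For $k\ge2$ we write $K=k-1$ and $\kappa=(k-2)/K$.
\end{notation}

\begin{lemma}\label{pair}
Let $2\le k\le n$, and let $f,g$ be weightings with $\delta:=|\int f-\int g|\le K$. Then
$$\Gamma(f,g)-\kappa\|S(f-g)\|^2\ge\frac{\delta^2}{kK}.$$
\end{lemma}

\begin{proof}
Put $q(s)=\frac{1+s}2-\kappa s^2$ and $\gamma=\frac{n-k}{k(n-k+1)}$, and note that $0\le\gamma\le\frac{1-\rho}k$. We claim that $q\ge\gamma$ on $[-\rho,1]$. By concavity it suffices to check the endpoints. We have $q(1)=1/K>\gamma$, and
$$q(-\rho)-\frac{1-\rho}k=(k-2)\Big(\frac{1-\rho}{2k}-\frac{\rho^2}K\Big).$$
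This is non-negative if $k=2$ or $n\ge4$. In the remaining case $n=k=3$ we have $q(-\rho)=1/8$ and $\gamma=0$. The claim follows.

The projection of $d=f-g$ on the constants has squared norm $\delta^2/n$. By Lemma \ref{spectrum}, therefore,
$$\ip d{q(S)d}\ge\gamma\|d\|^2+\Big(\frac1K-\gamma\Big)\frac{\delta^2}n.$$
Pointwise, $d^2+f(1-f)+g(1-g)=f+g-2fg\ge|d|$. Using \eqref{gamma} and $\gamma\le1$, and then $\delta\ge\delta^2/K$, we get
$$\Gamma(f,g)-\kappa\|Sd\|^2\ge\gamma\delta+\Big(\frac1K-\gamma\Big)\frac{\delta^2}n\ge\frac{\gamma(n-K)+1}{Kn}\,\delta^2=\frac{\delta^2}{kK}.\qedhere$$
\end{proof}

\section{A mean--variance condition for rainbow matchings}

Hypergraphs of equal size need not remain equal in size after an edge is deleted, so the induction requires a statement about arbitrary sizes. In \cite{ah} a Hall-type theorem for bipartite graphs serves this purpose, but its direct analogue fails for $r\ge3$. We use the mean and the variance of the sizes instead.

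\begin{notation}
For $\by,\bz\in\mathbb R^s$ let $\bar z=\frac1s\sum z_i$, $\Cov(\by,\bz)=\frac1s\sum y_i(z_i-\bar z)$ and $\Var(\bz)=\Cov(\bz,\bz)$. Let $\bz_{-j}$ be $\bz$ with its $j$-th entry removed. Define
$$h(\bz)=\bar z-\tfrac12\Var(\bz),\qquad P_k(t)=\prod_{i=0}^{k-1}\max(t-i,0).$$
\end{notation}

The function $P_k$ is convex and non-decreasing, and it equals $(t)_k$ for $t\ge k-1$. For $k\ge2$ it satisfies $P_k(t)=tP_{k-1}(t-1)$.

\begin{theorem}\label{mv}
If $f_1,\ldots,f_k$ are weightings with masses $z_1,\ldots,z_k$, then
$$R(f_1,\ldots,f_k)\ge P_k(h(\bz)).$$
\end{theorem}

In particular, hypergraphs of sizes $z_in^{r-1}$ have a rainbow matching as soon as $\bar z-\frac12\Var(\bz)>k-1$.

\subsection{A toy case: two hypergraphs of the same size}
If $f$ and $g$ both have mass $m$, then \eqref{expand} gives
$$R(f,g)=m^2-\ip f{Sg}=m(m-1)+\tfrac12\Gamma(f,g)\ge m(m-1).$$
This is the usual expander mixing bound. In words, a random edge of $f$ costs $g$ at most $1$ on average, and $\Gamma(f,g)$ measures the saving. For larger $k$, an edge may cost the remaining hypergraphs different amounts, which creates variance and lowers $h$. We shall see that the savings pay for this, provided we average over the hypergraph from which the edge is taken.

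For the rest of the section let $k\ge2$.

\subsection{Trimming the large hypergraphs}
Call $\bm\in\mathbb R^k$ {\em flat} if $m_i-\bar m\le K/k$ for every $i$. Put
$$\tilde h(\bm)=h(\bm)+\frac{\Var(\bm)}{2K^2}.$$
The next lemma truncates a vector from above. The same device is used to make mean--variance functionals monotone in \cite{mmrt}.

\begin{lemma}\label{trim}
For every non-negative $\bz\in\mathbb R^k$ there is a flat $\bm$ such that $0\le m_i\le z_i$ for all $i$ and $\tilde h(\bm)\ge h(\bz)$.
\end{lemma}

\begin{proof}
If $\bz$ is flat, take $\bm=\bz$. Otherwise let $m_i=\min(z_i,t)$. As $t$ goes from $\min z_i$ to $\max z_i$, the quantity $t-\bar m$ goes continuously from $0$ to a value above $K/k$. Choose $t$ with $t-\bar m=K/k$. Then $\bm$ is flat.

Let $\by=\bz-\bm$. Whenever $y_i\ne0$ we have $m_i-\bar m=K/k$, so $\Cov(\by,\bm)=\frac Kk\bar y$. Hence
$$h(\bz)-h(\bm)=\bar y-\Cov(\by,\bm)-\frac{\Var(\by)}2=\frac{\Cov(\by,\bm)}K-\frac{\Var(\by)}2\le\frac{\Var(\bm)}{2K^2},$$
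where the last step is $\Var(\by-\bm/K)\ge0$.
\end{proof}

Multiplying each $f_i$ by a constant in $[0,1]$ does not increase $R$. So we can use the lemma to pass to weightings whose vector of masses is flat.

\subsection{The balance of one step}\label{step}
Let $f_1,\ldots,f_k$ be weightings with a flat vector of masses $\bm$. Write
$$\mu=\bar m,\qquad x_i=m_i-\mu,\qquad V=\sum x_i^2,\qquad U=\sum x_i^3,\qquad p_i=1-\frac kKx_i.$$
Flatness says that $p_i\ge0$. Also
$$\sum p_i=k,\qquad\sum p_ix_i=-\frac kKV,\qquad\tilde h:=\tilde h(\bm)=\mu-\frac{\kappa V}{2K}\le\mu.$$
Let $\Gamma_{ij}=\Gamma(f_i,f_j)$, $\bar f=\frac1k\sum f_i$ and $\bw(e)=(Sf_1(e),\ldots,Sf_k(e))$. If $e$ is chosen to represent $f_j$, the remaining masses are $\bm_{-j}-\bw(e)_{-j}$. Define the {\em surplus} $\Sigma$ by
\begin{equation}\label{surplus}
\frac1k\sum_j\int f_j\,h(\bm_{-j}-\bw_{-j})=\mu(\tilde h-1)+\Sigma.
\end{equation}

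We need two elementary identities. First, for $\bz\in\mathbb R^k$,
\begin{equation}\label{var}
\Var(\bz_{-j})=\frac1K\sum_i(z_i-\bar z)^2-\frac k{K^2}(z_j-\bar z)^2,
\end{equation}
and hence $\sum_j\Var(\bz_{-j})=\frac{\kappa k}K\sum_i(z_i-\bar z)^2$. Second, if $B$ is a quadratic form and $g_1+\cdots+g_k=0$, then $\sum_jB(g_i-g_j)=kB(g_i)+\sum_jB(g_j)$. Multiplying by $p_i$ and summing gives
\begin{equation}\label{form}
\sum_{i<j}(p_i+p_j)B(g_i-g_j)=k\sum_i(1+p_i)B(g_i).
\end{equation}

\begin{lemma}\label{balance}
We have $2kK\Sigma\ge(\kappa k-2)V+\frac kKU+G$, where
$$G=\sum_{i<j}(p_i+p_j)\Gamma_{ij}-\kappa k\sum_i\|S(f_i-\bar f)\|^2.$$
\end{lemma}

\begin{proof}
The mean of $\bm_{-j}$ is $\mu-x_j/K$. Therefore
$$h(\bm_{-j}-\bw_{-j})=h(\bm_{-j})-\frac1K\sum_{i\ne j}\Big(1-x_i-\frac{x_j}K\Big)Sf_i-\frac12\Var(\bw_{-j}).$$
Multiply by $f_j$, integrate, and sum over $j$. By \eqref{var}, the first term contributes
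$$\sum_j(\mu+x_j)h(\bm_{-j})=k\mu\tilde h-\frac VK+\frac{kU}{2K^2}.$$

Since $S$ is self-adjoint, the second term contributes
$$-\frac1K\sum_{i<j}(p_i+p_j)\ip{f_i}{Sf_j}=-\frac1{2K}\sum_{i<j}(p_i+p_j)(m_i+m_j-\Gamma_{ij}).$$
Here $\sum_{i<j}(p_i+p_j)(m_i+m_j)=(k-2)\sum p_im_i+k^2\mu=2kK\mu-\kappa kV$. So this contribution equals
$$-k\mu+\frac{\kappa kV}{2K}+\frac1{2K}\sum_{i<j}(p_i+p_j)\Gamma_{ij}.$$

Since $f_j\le1$, the third term contributes at least
$$-\frac12\int\sum_j\Var(\bw_{-j})=-\frac{\kappa k}{2K}\sum_i\|S(f_i-\bar f)\|^2.$$
Add the three contributions, subtract $k\mu(\tilde h-1)$, and multiply by $2K$.
\end{proof}

\subsection{The savings cover the losses}

\begin{lemma}\label{nonneg}
$\Sigma\ge0$.
\end{lemma}

\begin{proof}
By \eqref{form} and $p_i\ge0$,
$$k\sum_i\|S(f_i-\bar f)\|^2\le\sum_{i<j}(p_i+p_j)\|S(f_i-f_j)\|^2.$$
All $p_i$ lie in $[0,k]$, so $|m_i-m_j|=\frac Kk|p_i-p_j|\le K$. We may therefore apply Lemma \ref{pair} to every pair. Using \eqref{form} again, we obtain
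$$G\ge\frac1{kK}\sum_{i<j}(p_i+p_j)(x_i-x_j)^2=\frac1K\sum_i(1+p_i)x_i^2=\frac{2V}K-\frac{kU}{K^2}.$$
Lemma \ref{balance} now gives
$$2kK\Sigma\ge\frac{k-2}{K^2}\big((k-2)KV+kU\big).$$
Finally, by \eqref{var},
$$(k-2)KV+kU=\frac{K^3}k\sum_jp_j\Var(\bm_{-j})\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mv}]
We use induction on $k$, simultaneously for all $n\ge k$. For $k=1$ both sides equal $z_1$. Let $k\ge2$. By Lemma \ref{trim}, it suffices to prove that $R(f_1,\ldots,f_k)\ge P_k(\tilde h)$ in the setting of Section \ref{step}. We may assume that $\mu>0$.

Average \eqref{expand} over $j$ and apply the induction hypothesis. The weights $n^{1-r}f_j(e)/k$ sum to $\mu$, so Jensen's inequality and \eqref{surplus} yield
\begin{equation}\label{jensen}
R(f_1,\ldots,f_k)\ge\frac1k\sum_j\int f_j\,P_K\big(h(\bm_{-j}-\bw_{-j})\big)\ge\mu P_K\Big(\tilde h-1+\frac\Sigma\mu\Big).
\end{equation}
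As $\Sigma\ge0$ and $\mu\ge\tilde h$, this is at least $\tilde hP_K(\tilde h-1)=P_k(\tilde h)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Scale the indicator function of each $F_i$ down to mass $m$. Since $h(m,\ldots,m)=m$, Theorem \ref{mv} gives $R(\cf)\ge(m)_k$. The systems described in the theorem attain this bound.

Now let $k\ge2$ and $n\ge3$. Suppose that the indicator functions $f_i$ all have mass $m$, and that $R(\cf)=(m)_k$. In the notation of Section \ref{step} we have $V=U=0$, $p_i=1$ and $\tilde h=\mu=m$. The function $P_K$ is strictly increasing on $[K-1,\infty)$, so \eqref{jensen} forces $\Sigma=0$. By Lemmas \ref{balance} and \ref{pair},
$$0\ge G=\sum_{i<j}\big(2\Gamma_{ij}-\kappa\|S(f_i-f_j)\|^2\big)\ge\sum_{i<j}\Gamma_{ij}.$$
Thus every $\Gamma_{ij}$ vanishes.

For $n\ge3$ the operator $I+S$ is positive definite. Hence, by \eqref{gamma}, all the $f_i$ equal one function $f$. Then $0=\Gamma(f,f)=2\ip f{(I-S)f}$, so $Sf=f$. By Lemma \ref{spectrum}, $f$ is a sum of $r$ functions, one of each coordinate. If two of them were non-constant, $f$ would take at least three values. So $f$ depends on one coordinate, and the system has the stated form. \qed

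\section{Between the integers}

In this section we prove Theorem \ref{between}. A mass that is not an integer produces a positive surplus, and we collect this surplus along the induction. For a weighting $f$ let
$$Q(f)=\int f-\ip f{Sf}.$$
Note that $Q(f)\ge\ip f{(I-S)f}\ge0$.

\begin{lemma}\label{integer}
If $a$ is an integer and $\int f=a+t$, then $Q(f)\ge t(1-t)$.
\end{lemma}

\begin{proof}
Take a uniformly random perfect matching, and keep each of its edges $e$ independently with probability $f(e)$. The number $Y$ of edges kept satisfies $\mathbb EY=\int f$ and
$$\mathbb E[Y(Y-1)]=R(f,f)=\Big(\int f\Big)^2-\ip f{Sf}.$$
So $Y$ has variance $Q(f)$, and $0\le\mathbb E[(Y-a)(Y-a-1)]=Q(f)-t(1-t)$.
\end{proof}

\subsection{A better bound on the surplus}
Let $\theta_k=\max(0,1-3/\sqrt k)$.

\begin{lemma}\label{better}
In the setting of Section \ref{step}, let $a\le\tilde h$ be an integer, and put $\xi=\mu-a$ and $\eta=\tilde h-a$. Then $\xi\eta+\Sigma\ge\theta_k\eta$.
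\end{lemma}

\begin{proof}
We have $0\le\eta\le\xi$. By Lemma \ref{nonneg} we may assume that $\xi<1$ and $\theta:=\theta_k>0$, so that $k\ge10$. It suffices to show that $\Sigma\ge\theta\eta(1-\xi)$.

Consider the quadratic form
$$B(d)=\ip d{Sd}+\rho\ip d{(I-S)d}.$$
Every eigenvalue $s$ of $S$ satisfies $(1-s)(s+\rho)\ge0$, so $B(d)\ge\|Sd\|^2\ge0$. Also $B(d)\ge\ip d{Sd}$. Write $Q_i=Q(f_i)$. For $d=f_i-f_j$ we have
$$\Gamma_{ij}=Q_i+Q_j+\ip d{Sd},\qquad\ip d{(I-S)d}\le2Q_i+2Q_j.$$
Since $2\rho\le2/K\le1-\theta$, it follows that $\Gamma_{ij}\ge B(d)+\theta(Q_i+Q_j)$. Substituting this in the definition of $G$ and using \eqref{form}, we get
\begin{align*}
G&\ge\theta\sum_i\big(k+(k-2)p_i\big)Q_i+k\sum_ip_iB(f_i-\bar f)\\
&\ge\theta\Big(k\sum_iQ_i+(k-2)\sum_ip_i\big(Q_i+B(f_i-\bar f)\big)\Big).
\end{align*}

We bound the two sums in turn. By Lemma \ref{integer},
$$\sum_iQ_i\ge\sum_i(\xi+x_i)(1-\xi-x_i)=k\xi(1-\xi)-V.$$
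For the second sum let $f^*=\frac1k\sum p_if_i$. This is a weighting of mass $a+\xi-V/K$. As $B$ is positive semidefinite, $\sum p_iB(f_i-g)$ is smallest at $g=f^*$. Hence
$$\sum_ip_iB(f_i-\bar f)\ge\sum_ip_i\ip{f_i-f^*}{S(f_i-f^*)}=kQ(f^*)-\sum_ip_iQ_i.$$
Moreover $Q(f^*)\ge(\xi-V/K)(1-\xi)$. This follows from Lemma \ref{integer} if $\xi\ge V/K$, and from $Q(f^*)\ge0$ otherwise. Recalling that $\eta=\xi-\frac{\kappa V}{2K}$, we obtain
$$G\ge\theta\big(2kK\eta(1-\xi)-kV\big).$$

Finally, $\xi-\eta<1$ gives $V\le2K^2/(k-2)$, and so $U\ge-V^{3/2}\ge-KV\sqrt{2/(k-2)}$. By Lemma \ref{balance},
$$2kK\big(\Sigma-\theta\eta(1-\xi)\big)\ge\sqrt k\,V\Big(3-\frac{\sqrt k}{k-1}-\frac2{\sqrt k}-\sqrt{\frac{2k}{k-2}}\Big).$$
The bracket on the right increases with $k$, and is positive at $k=10$.
\end{proof}

\subsection{Proof of Theorem \ref{between}}
Fix an integer $\ell\ge0$, and let $a_k=\ell+k-1$. Define
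$$\beta_1=1,\qquad\beta_k=(a_k-1)_{k-1}+(a_k+\theta_k)\beta_{k-1}.$$
If every $\theta_k$ is replaced by $0$, this recursion produces the derivative of $(t)_k$ at $t=a_k$. If every $\theta_k$ is replaced by $1$, it produces $b_k:=k(a_k)_{k-1}$. So $\beta_k$ lies between these two numbers.

We claim that weightings with masses $z_1,\ldots,z_k$ satisfy
\begin{equation}\label{line}
R(f_1,\ldots,f_k)\ge(a_k)_k+\beta_k\big(h(\bz)-a_k\big).
\end{equation}
For $k=1$ this is an equality. Let $k\ge2$ and $a=a_k$. If $h(\bz)\le a$, the claim follows from Theorem \ref{mv}, because $P_k$ is convex and $\beta_k$ is at least its right derivative at $a$. If $h(\bz)>a$, use Lemma \ref{trim} to pass to the setting of Section \ref{step}, with $\tilde h\ge h(\bz)$. Average \eqref{expand} over $j$, and apply \eqref{line} for $K$ weightings. By \eqref{surplus} and Lemma \ref{better},
\begin{align*}
R(f_1,\ldots,f_k)&\ge\mu(a-1)_K+\beta_K\big(\mu(\tilde h-a)+\Sigma\big)\\
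&=(a+\xi)(a-1)_K+\beta_K(a\eta+\xi\eta+\Sigma)\ \ge\ (a)_k+\beta_k\eta.
\end{align*}
This proves \eqref{line}.

Take $\ell=\lfloor m\rfloor-k+1$ and scale every $F_i$ down to mass $m$. Then \eqref{line} is the inequality of the theorem, with $c$ replaced by $c_k:=\beta_k/b_k\le1$. It remains to estimate $c_k$. We have $c_1=1$, and for $k\ge2$,
$$\beta_k\ge c_K\big(b_k-(1-\theta_k)b_K\big),\qquad\frac{b_K}{b_k}=\frac K{ka_k}\le\frac1{\ell+k}.$$
Therefore
$$c_k\ge\prod_{s=2}^\infty\Big(1-\frac{\min(1,3/\sqrt s)}{\ell+s}\Big).$$
This product is smallest for $\ell=0$, where it equals $\frac19\prod_{s\ge10}(1-3s^{-3/2})$. The numbers $3s^{-3/2}$ appearing here are less than $0.1$, and their sum is at most $2$. So $c_k\ge\frac19e^{-2/0.9}>\frac1{100}$. For $\ell\ge1$ we also have
$$c_k\ge1-\int_0^\infty\frac{3\,ds}{\sqrt s\,(\ell+s)}=1-\frac{3\pi}{\sqrt\ell}>1-\frac{10}{\sqrt\ell}.$$
This completes the proof. \qed

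\section{Proof of Theorem \ref{notlex}}

Choose an integer $q\ge1$ such that $(n-k)\big(\frac{n-2}{n-1}\big)^{q-1}<1$. Let $r\ge q$ be so large that $(n-1)^r<n^{r-q}$. Let $D=[K]\times[n]^{r-1}$ and $e_0=(1,\ldots,1)\in D$.

Let $A_k$ consist of the edges outside $D$ that are disjoint from $e_0$ and have the value $n$ in at least one of their first $q$ coordinates. Its size $N$ satisfies
$$(n-1)^r\ge N=(n-1)^{r-1}\Big(n-K-(n-k)\Big(\frac{n-2}{n-1}\Big)^{q-1}\Big)>K(n-1)^{r-1},$$
where we used $n-k\ge K$.

There are $n^{r-q}>N$ edges whose first $q$ coordinates all equal $n$. Choose sets $A_1,\ldots,A_K$ of such edges, with $|A_1|=N+1$ and $|A_i|=N$ for $1<i\le K$. Put
$$F_1=(D\setminus\{e_0\})\cup A_1,\qquad F_i=D\cup A_i\quad(2\le i\le k).$$
All these hypergraphs have mass $m=K+Nn^{1-r}\in(k-1,k)$, and $L_k(m)=k!\,Nn^{1-r}$.

Consider first the system $(D\cup A_1,\ldots,D\cup A_k)$, in which $e_0$ has been restored. A matching contains at most $K$ edges of $D$, and for $i\ne j$ every edge of $A_i$ meets every edge of $A_j$. So each rainbow matching has exactly one edge outside $D$. By \eqref{expand}, the value of $R$ for this system is $K!\,(kN+1)n^{1-r}$.

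Removing $e_0$ from the first hypergraph destroys, among others, the rainbow matchings that begin with $e_0$ and end with an edge of $A_k$. Their contribution to $R$ is
$$n^{1-r}\cdot N(n-1)^{1-r}\cdot(K-1)!>K!\,n^{1-r}.$$
Hence $R(\cf)<K!\,kNn^{1-r}=L_k(m)$. \qed

\section{Further conjectures}

The example above differs by a single edge from a system in which the lexicographic rate of growth is exact. We expect that initial segments are never far from optimal when $n$ is large.

\begin{conjecture}
For fixed $k$, Theorem \ref{between} holds with $c=1-o(1)$ as $n\to\infty$, uniformly in $r$ and $m$.
\end{conjecture}

We also do not know the best coefficient of the variance in Theorem \ref{mv}. It cannot be less than $\frac14$. Indeed, let $n\ge2k$, let $F_1$ be empty, and let the other $F_i$ have mass $2k$. The masses have mean $2(k-1)$ and variance $4(k-1)$, and there is no rainbow matching.

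\begin{thebibliography}{9}

\bibitem{ah} R. Aharoni and D. Howard, {\em A rainbow $r$-partite version of the Erd\H{o}s--Ko--Rado theorem}, arXiv:1605.06752.

\bibitem{ahoward} R. Aharoni and D. Howard, {\em Cross-intersecting pairs of hypergraphs}, arXiv:1605.06387.

\bibitem{kk} S. Kiselev and A. Kupavskii, {\em Rainbow matchings in $k$-partite hypergraphs}, arXiv:2001.02181.

\bibitem{kp} A. Kupavskii and E. Popova, {\em Satisfying sequences for rainbow partite matchings}, arXiv:2502.03105.

\bibitem{ly} H. Lu and X. Yu, {\em On rainbow matchings for hypergraphs}, arXiv:1611.01735.

\bibitem{mmrt} F. Maccheroni, M. Marinacci, A. Rustichini and M. Taboga, {\em Portfolio selection with monotone mean-variance preferences}, Math. Finance 19 (2009), 487--521.

\end{thebibliography}

\end{document}
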